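\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,mathrsfs,dsfont}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\X}{\mathbb X}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\ind}{\mathds 1}
\newcommand{\ee}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\w}{\mathbf w}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}
\title[Fluctuation theory]{Fluctuation theory for hyperbolic dynamical systems without moment assumptions}
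\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37A50, 37D25, 60G50; Secondary 37C30, 37C83, 60F17}

\begin{abstract}
Let $\nu$ be a Gibbs measure on a finitely primitive Markov shift over a finite or countable alphabet, and let $f$ be a locally H\"older function whose Birkhoff sums $S_nf$ oscillate. No integrability is required of $f$. We prove that, for all large $t$ outside a countable set, the probability that $t+S_kf\ge0$ for all $k\le n$ is equivalent to $V(t)q_n$, where the generating function of $(q_n)$ is asymptotically given by Spitzer's formula, as for independent increments. Under attraction to a stable law we obtain a conditioned invariance principle and a conditioned local limit theorem. The exit time asymptotics extend to suspension flows. They apply to Axiom A flows, to intermittent maps, and to the Lorentz gas with infinite horizon, whose probability of staying in a half-plane up to time $u$ is equivalent to a multiple of $u^{-1/2}$, with no logarithmic correction.
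\end{abstract}

\maketitle
\tableofcontents

\section{Statement of the results and motivation}

\subsection{Main results}
Let $(\X,T)$ be a finitely primitive Markov shift, $\nu$ a Gibbs measure and $f:\X\to\R$ a locally H\"older function (see Section \ref{sec:back}). For a finite alphabet, this means a H\"older function on a mixing subshift of finite type. Infinite alphabets arise by inducing non-uniformly hyperbolic systems, and $f$ may then have arbitrarily heavy tails. For $t\in\R$, put
\[
S_nf=\sum_{k=0}^{n-1}f\circ T^k,\qquad \tau^f_t=\inf\{k\ge1:\ t+S_kf<0\}.
\]
When the variables $f\circ T^k$ are independent, the identity of Sparre Andersen and Spitzer \cite{SA,Sp} reads
\begin{equation}\label{classical}
\sum_{n\ge0}s^n\nu(\tau_0^f>n)=\exp\Big(\sum_{n\ge1}\frac{s^n}{n}\,\nu(S_nf\ge0)\Big).
\end{equation}
It requires no moments, and the classical theory of conditioned random walks rests on it. Our aim is to show that \eqref{classical} survives for dynamical systems in an asymptotic form, and to develop its consequences.

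We call $f$ \emph{oscillating} if $\sup_nS_nf=+\infty$ and $\inf_nS_nf=-\infty$ almost surely. A \emph{test function} on a product of copies of $\X$ and $\R$ is a bounded continuous function which vanishes when one of the real variables is outside some bounded interval.

\begin{theorem}\label{thm:main}
Let $f$ be locally H\"older and oscillating. There exist a non-increasing sequence $q_n=q_n^f>0$ and a measure $\mu^f$ on $\X\times\R$ such that, for every test function $\varphi$,
\begin{equation}\label{ratio}
\lim_{n\to\infty}\frac1{q_n}\int\varphi(x,t)\ind_{\{\tau_t^f(x)>n\}}\,\nu(dx)dt=\mu^f(\varphi),
\end{equation}
and such that, as $s\uparrow1$,
\begin{equation}\label{spitzer}
\sum_{n\ge1}q_ns^n\sim\exp\Big(\sum_{n\ge1}\frac{s^n}{n}\,\nu(S_nf\ge0)\Big).
\end{equation}
The measure $\mu^f$ is harmonic:
\begin{equation}\label{harm}
\mu^f(\varphi)=\int\varphi\big(T^{-1}x,t-f(T^{-1}x)\big)\ind_{\{t\ge0\}}\,\mu^f(dx,dt).
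\end{equation}
Its marginal on $\R$ has a finite non-decreasing density $V^f$, which is positive for large $t$, and $\nu(\tau^f_t>n)/q_n\to V^f(t)$ at every continuity point of $V^f$.
\end{theorem}

Thus the tail of the exit time is governed by the numbers $\nu(S_nf\ge0)$. In particular, Spitzer's condition is necessary and sufficient for regular variation.

\begin{corollary}\label{cor:spitzer}
Let $f$ be as in Theorem \ref{thm:main} and let $\rho\in(0,1)$. The sequence $(q_n)$ is regularly varying with index $\rho-1$ if and only if
\begin{equation}\label{spcond}
\lim_{n\to\infty}\frac1n\sum_{k=1}^n\nu(S_kf\ge0)=\rho .
\end{equation}
In this case
\begin{equation}\label{qn}
q_n\sim\frac{n^{\rho-1}}{\Gamma(\rho)}\exp\Big(\sum_{k\ge1}\frac{(1-1/n)^k}{k}\big(\nu(S_kf\ge0)-\rho\big)\Big).
\end{equation}
If every $S_nf$ has a symmetric law, then $q_n\sim c/\sqrt n$ with $c>0$, whatever the tails of $f$.
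\end{corollary}

The next results concern the following situation.
\begin{itemize}
\item[(S)] $S_nf/B_n$ converges in law to $Y_1$, where $Y$ is a strictly stable L\'evy process of index $\alpha\in(0,2]$ with $\rho=\PP(Y_1>0)\in(0,1)$, and $B_n>0$ is regularly varying with index $1/\alpha$.
\end{itemize}
Then \eqref{spcond} holds, and $f$ oscillates by ergodicity. Let $Y^+$ be the meander of $Y$, and let $Y^n_u=S_{\lfloor nu\rfloor}f/B_n$, viewed as an element of the Skorokhod space $D[0,1]$.

\begin{theorem}\label{thm:meander}
Let $f$ be locally H\"older and satisfy {\rm(S)}. For every test function $\varphi$ and every bounded continuous function $\Psi$ on $D[0,1]$,
\[
\lim_{n\to\infty}\frac1{q_n}\int\varphi(x,t)\Psi(Y^n(x))\ind_{\{\tau_t^f(x)>n\}}\,\nu(dx)dt=\mu^f(\varphi)\,\EE\Psi(Y^+).
\]
\end{theorem}

When one tail of $f$ is light, $q_n$ can be expressed through $B_n$.

\begin{corollary}\label{cor:light}
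Let $f$ be locally H\"older and satisfy {\rm(S)} with $\alpha>1$. If $f^+\in L^2(\nu)$, then $q_n\sim cB_n/n$. If $f^-\in L^2(\nu)$, then $q_n\sim c/B_n$. In both cases $c>0$.
\end{corollary}

For the local theorem, call $f$ \emph{aperiodic} if the equation $e^{i\xi f}=\lambda\, H\circ T/H$ has no almost everywhere solution with $\xi\ne0$, $|\lambda|=1$ and $H$ measurable of modulus one. Let $\check\mu$ be the harmonic measure of the observable $-f\circ T^{-1}$ for the system $(\X,T^{-1},\nu)$.

\begin{theorem}\label{thm:llt}
Let $f$ be locally H\"older, aperiodic and satisfy {\rm(S)}. There is $c>0$ such that, for every test function $F$ on $(\X\times\R)^2$,
\[
\lim_{n\to\infty}nB_n\int F\big(x,t,T^nx,t+S_nf(x)\big)\ind_{\{\tau_t^f(x)>n-1\}}\,\nu(dx)dt=c\,(\mu^f\otimes\check\mu)(F).
\]
\end{theorem}

We now pass to continuous time. Consider the suspension flow over $(\X,T)$ under a locally H\"older roof $r$ with $\inf r>0$ and $\bar r=\nu(r)<\infty$. Fix a bounded measurable observable, and let $\Sigma_x(u)$ be its integral along the orbit of $(x,0)$ up to time $u$. Set
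\[
f(x)=\Sigma_x(r(x)),\qquad b(x)=\min_{[0,r(x)]}\Sigma_x,\qquad \beta=\min(0,f)-b .
\]
Thus $\beta$ is the depth to which the path dips below both of its endpoints during one return to the base. We assume that $(x,u)\mapsto\Sigma_x(u)$ is continuous and that $f$ and $b$ are locally H\"older. The initial law is a probability measure $\bP(dx,du_0)=\nu(dx)\kappa_x(du_0)$, where $\kappa_x$ is a finite measure on $[0,r(x))$ depending weakly continuously on $x$. Let $\kappa(a)$ be the supremum of the mass of $\kappa_x$ over $\{x_0=a\}$. For $t>0$, the exit time is
\[
\vartheta_t(x,u_0)=\inf\{u>0:\ t+\Sigma_x(u_0+u)-\Sigma_x(u_0)<0\}.
\]
In the remaining statements, $V$ denotes a finite non-decreasing function on $(0,\infty)$ which is positive for large $t$. Its existence is part of the assertion, and the convergence holds at each of its continuity points.

\begin{theorem}\label{thm:flow}
In this setting, assume that $f$ oscillates and satisfies \eqref{spcond} with $\rho\in(0,1)$, and that $\int(\beta(x)+\kappa(x_0))\,r(x)\,\nu(dx)<\infty$. Then
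\[
\lim_{u\to\infty}\bP(\vartheta_t>u)/q^f_{\lfloor u/\bar r\rfloor}=V(t).
\]
\end{theorem}

\begin{corollary}\label{cor:axiomA}
Let $\bP$ be the equilibrium state of a H\"older potential on a basic set of an Axiom A flow. For a centred H\"older observable with positive asymptotic variance, $\sqrt u\,\bP(\vartheta_t>u)\to V(t)$.
\end{corollary}

Our last two results concern standard models of anomalous diffusion. For $\gamma\in(0,1)$, let $T_\gamma$ be the intermittent map of \cite{LSV}, equal to $y(1+2^\gamma y^\gamma)$ on $[0,1/2]$ and to $2y-1$ on $(1/2,1]$. Let $B_n$ be $\sqrt n$, $\sqrt{n\log n}$ or $n^\gamma$, according as $\gamma<1/2$, $\gamma=1/2$ or $\gamma>1/2$.

\begin{theorem}\label{thm:lsv}
Let $v$ be a Lipschitz function on $[0,1]$, centred for the absolutely continuous invariant probability of $T_\gamma$, and let
\[
p_n(t)=\Leb\Big\{y:\ t+\sum_{j<k}v(T_\gamma^jy)\ge0\ \text{ for all }k\le n\Big\}.
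\]
If $v(0)>0$, then $B_np_n(t)\to V(t)$. If $v(0)<0$, then $(n/B_n)p_n(t)\to V(t)$.
\end{theorem}

Finally, consider a particle moving at unit speed in the plane, with elastic reflections on a $\mathbb Z^2$-periodic, locally finite family of disjoint compact convex scatterers, whose boundaries are $C^3$ with non-vanishing curvature. Assume that the horizon is infinite, with at least two non-parallel corridors. The particle starts at a collision, distributed according to the smooth invariant probability $\bP$ of the collision map on the torus. Let $Q(u)$ be its position at time $u$.

\begin{theorem}\label{thm:lorentz}
For every unit vector $e\in\R^2$,
\[
\lim_{u\to\infty}\sqrt u\ \bP\big(t+\langle Q(u')-Q(0),e\rangle\ge0\ \text{ for all }u'\le u\big)=V(t).
\]
\end{theorem}

The displacement of this particle has size $\sqrt{u\log u}$, so that a Brownian approximation would suggest the smaller order $1/\sqrt{u\log u}$.

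We make no claim at the countably many discontinuities of $V^f$ and $V$, and we do not obtain rates of convergence.

\subsection{Previous work and motivation}
For independent increments, Theorem \ref{thm:main}, Corollary \ref{cor:spitzer} and Theorems \ref{thm:meander} and \ref{thm:llt} correspond to results of Sparre Andersen \cite{SA}, Spitzer \cite{Sp}, Rogozin \cite{Ro}, Doney \cite{Do}, Bertoin and Doney \cite{BD}, and Vatutin and Wachtel \cite{VW}.

The closest earlier work is that of Grama, Quint and Xiao \cite{GQX}. For subshifts of finite type they introduced the harmonic measure and the averaged formulation \eqref{ratio}, and they obtained the orders $n^{-1/2}$ and $n^{-3/2}$ and the Rayleigh limit law. In their setting our $\mu^f$ is a multiple of their measure. They point to the lack of a usable Wiener--Hopf factorisation as the main obstacle in the subject, and they leave flows for later work. Like the papers \cite{GLP,GLL} on random matrices and Markov chains, they use instead the method of Denisov and Wachtel \cite{DW}, which relies on martingale and Brownian approximation, hence on a finite variance. For the Lorentz gas with finite horizon, exit time asymptotics and conditioned limit theorems are due to Dolgopyat, Sz\'asz and Varj\'u \cite{DSV} and to Dolgopyat and N\'andori \cite{DN}.

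Operator Wiener--Hopf identities for Markov additive processes go back to Presman \cite{Pr} and to Arjas and Speed \cite{AS}. Beyond finite variance, Alsmeyer and Buckmann \cite{AB1,AB2} and Berger, B\'ethencourt and Tardif \cite{BBT} developed a fluctuation theory, including Spitzer's condition, for driving processes with a recurrent state. This yields an embedded process with independent increments, which a general H\"older observable does not have. For general stationary increments, Aurzada, Guillotin-Plantard and P\`ene \cite{AGP} estimate persistence probabilities through the expected maximum. We use that idea for Corollary \ref{cor:light}.

The difficulty with ladder epochs in dynamics is that they depend discontinuously on the starting point, so that the ladder operator does not act on H\"older functions. Our main observation is that first passage above an \emph{independent exponential level} defines an operator with a spectral gap on H\"older functions, with no assumption on the tails (Section \ref{sec:ladder}). Spitzer's cyclic argument then identifies the zeta function of this operator with a sum over the periodic orbits of $T$. Ruelle's method of estimating traces \cite{Ru} and a concentration inequality give \eqref{spitzer} (Section \ref{sec:zeta}). The harmonic measure is built from the stationary measure of the same operator, by a monotonicity argument in the spirit of \cite{BD} (Section \ref{sec:harm}). The decompositions of trajectories in Sections \ref{sec:clt} and \ref{sec:llt} follow the pattern of \cite{DW,GQX}.

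\section{Background and auxiliary statements}\label{sec:back}

\subsection{Markov shifts and Gibbs measures}
Let $A$ be a finite or countable alphabet with a set of allowed transitions. A \emph{word} is a finite non-empty admissible string, $\X\subset A^{\mathbb Z}$ and $\X^+\subset A^{\mathbb N}$ are the sets of admissible sequences, and $T$ is the shift. The cylinder $[w]$ consists of the sequences which read $w$ from coordinate $0$ on. \emph{Finitely primitive} means that there is a finite set of words of a common length $p$, called \emph{connectors}, such that any two letters can be joined by one of them.

For $\theta\in(0,1)$, let $d(x,x')=\theta^{\min\{|k|:\,x_k\ne x'_k\}}$. A function $f$ is \emph{locally H\"older} if, for some $\theta$ and $C$, we have $|f(x)-f(x')|\le Cd(x,x')$ whenever $x_0=x_0'$. By Sinai's lemma \cite[Proposition 1.2]{PP}, whose proof does not use the finiteness of $A$,
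\[
f=g+h-h\circ T,
\]
where $g$ is locally H\"older on $\X^+$ and $h$ is bounded and H\"older on $\X$. We fix one $\theta$ which serves for all the functions under consideration. Let $\mathscr B$ be the space of bounded Lipschitz functions on $\X^+$, with norm $\|\varphi\|=\|\varphi\|_\infty+\Lip\varphi$. The letters $c,C$ denote positive constants and $\varkappa$ a constant in $(\theta,1)$; they may change from line to line.

Let $\psi$ be locally H\"older on $\X^+$. For a word $w$, put $P_w(z)=\exp(-S_{|w|}\psi(wz))$ if $wz\in\X^+$, and $P_w(z)=0$ otherwise. We assume that the operator $\cL\varphi(z)=\sum_{a\in A}P_a(z)\varphi(az)$ satisfies $\cL1=1$. The Gibbs measure $\nu$ is the $T$-invariant probability on $\X$ whose image on $\X^+$, also written $\nu$, is $\cL$-invariant. We use the following standard facts \cite{AD,MU}:
\begin{gather}
\|P_w\|\le C\nu[w],\qquad P_w(z)\ge c\,\nu[w]\quad\text{if }wz\in\X^+,\label{gibbs}\\
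\|\cL^n\varphi-\nu(\varphi)\|\le C\varkappa^n\|\varphi\|.\label{gap}
\end{gather}
By Sinai's lemma and the uniqueness of invariant Gibbs states \cite{MU}, the reversed system $(\X,T^{-1},\nu)$ is of the same kind.

Applying \eqref{gap} to $P_w$, we see that if $E$ depends on the coordinates $<k$ and $E'$ on the coordinates $\ge k+m$, with $m\ge0$, then
\begin{equation}\label{mix}
|\nu(E\cap E')-\nu(E)\nu(E')|\le C\varkappa^m\nu(E)\nu(E').
\end{equation}
Write $x=y\cdot z$, where $y$ is the past and $z\in\X^+$, and let $\nu^-$ be the law of $y$. Martingale convergence for $P_{y_{-n}\cdots y_{-1}}(z)/\nu[y_{-n}\cdots y_{-1}]$ and \eqref{gibbs} give
\begin{equation}\label{product}
\nu(dx)=\Theta(y,z)\,\nu^-(dy)\nu(dz),\qquad\|\Theta(y,\cdot)\|\le C .
\end{equation}

Let $\bar f(w)$ be the value of $S_{|w|}f$ at a chosen point of $[w]$, and let $\bar S_n(x)=\bar f(x_0\cdots x_{n-1})$, with $\bar S_0=0$. Both $S_nf$ and $S_ng$ are within a constant $C_0$ of $\bar S_n$. We use this freely in order to apply \eqref{mix}. We also set
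\[
I_n=\min_{1\le k\le n}S_kg,\qquad \Omega_n^R=\{\bar S_k\ge-R\ \text{ for }1\le k\le n\}.
\]

Closing a word with a connector changes its sum by a bounded amount. Hence an oscillating function satisfies
\begin{itemize}
\item[(N)] $f$ has a positive sum over some periodic orbit and a negative sum over another.
\end{itemize}
Until the end of Section \ref{sec:zeta} we assume only (N).

\subsection{Ascending words}
\begin{lemma}\label{lem:up}
For every $R>0$ there are $\ell\ge1$, $\delta>0$ and words $v(z)$ of length $\ell$, for $z\in\X^+$, such that
\[
P_{v(z)}(z)\ge\delta,\qquad \delta\le I_\ell(v(z)z)\le S_\ell g(v(z)z)-R .
\]
These words depend only on $z_0$, are finite in number, and have a common prefix of length at least $R$.
\end{lemma}

\begin{proof}
Take a periodic point with positive sum, and shift it to the last time $k\ge0$ at which $S_kg$ is minimal. The resulting point $x$ satisfies $\inf_{k\ge1}S_kg(x)>0$ and $S_kg(x)\to\infty$. Let $v(z)$ be $x_0\cdots x_{N-1}$ followed by a connector leading to $z_0$. For $k\le N/2$ we have $|S_kg(v(z)z)-S_kg(x)|\le C\theta^{N/2}$. For $N/2<k\le N+p$ we have $S_kg(v(z)z)\ge\inf_{j\ge N/2}S_jg(x)-C$. Finally $I_{N+p}(v(z)z)\le g(v(z)z)\le C$. It suffices to take $N$ large and to use \eqref{gibbs}.
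\end{proof}

\subsection{A concentration inequality}
\begin{lemma}\label{lem:conc}
There is $y_0\ge2$ such that, for all $n\ge2$, $t\in\R$ and $y\ge y_0$,
\[
\nu(|S_nf-t|\le1)\le\frac{C\log n}{\sqrt n},\qquad
\nu(|S_nf-t|\le y)\le\frac{C\log n}{\sqrt{n\,\nu(|\bar S_1|\ge y)}}.
\]
\end{lemma}

\begin{proof}
Write $\mathcal Q(X,y)=\sup_t\PP(t\le X\le t+y)$. For independent variables, the Kolmogorov--Rogozin inequality \cite{Pe} states that
$\mathcal Q(\sum_j X_j,y)\le C\big(\sum_j(1-\mathcal Q(X_j,y))\big)^{-1/2}$.

We may replace $f$ by $g$ and suppose that $n$ is large. Let $m=\lfloor\log^2n\rfloor$ and let $\ell$ be a constant. In $[1,n-1]$ choose $N\ge cn/m$ intervals of $\ell$ sites, at mutual distances greater than $m$. Condition on all the coordinates of $z\in\X^+$ outside these intervals. The admissible fillings $\zeta=(\zeta_1,\ldots,\zeta_N)$ form a product set, and their conditional law is proportional to $e^{-S_n\psi}$.

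Fix a filling $\zeta^0$. For $\phi\in\{\psi,g\}$, let $\phi_j(\zeta_j)$ be the change in $S_n\phi$ when only $\zeta^0_j$ is replaced by $\zeta_j$. At most one of the intervals meets $[i,i+m)$, and changing the others alters $\phi\circ T^i$ by at most $C\theta^m$. Hence
\[
S_n\phi(\zeta)=S_n\phi(\zeta^0)+\sum_j\phi_j(\zeta_j)+O(n^2\theta^m),
\]
and the error is bounded. The conditional law is therefore at most $C$ times the product law whose marginals are proportional to $e^{-\psi_j}$. Under this law the $g_j(\zeta_j)$ are independent. By \eqref{gibbs}, each admissible value of $\zeta_j$ has probability at least $c\nu[\zeta_j]$. Moreover $g_j(\zeta_j)=\bar f(\zeta_j)-\bar f(\zeta_j^0)+O(1)$, uniformly in $\ell$.

For the first bound, fill an interval with a piece of either periodic orbit in (N), placed between two connectors. If $\ell$ is large, the two values of $g_j$ differ by more than $1$, so $1-\mathcal Q(g_j,1)\ge c$. For the second, take $\ell=2p+1$ and place one letter $a$ between two connectors. Fix a letter $a_0$. If $y_0$ is large and $|\bar f(a)|\ge y\ge y_0$, the values of $g_j$ for $a$ and $a_0$ differ by more than $y/2$. Thus $1-\mathcal Q(g_j,y/2)\ge c\nu(|\bar S_1|\ge y)$. Both bounds now follow from the Kolmogorov--Rogozin inequality.
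\end{proof}

\section{The ladder operator}\label{sec:ladder}

\subsection{Randomised ladder epochs}
Let $(Z_n)$ be the Markov chain on $\X^+$ which moves from $z$ to $az$ with probability $P_a(z)$. Its law is $\PP_z$ when $Z_0=z$, and $\PP_\nu$ in the stationary regime. Put
\[
W_n=g(Z_1)+\cdots+g(Z_n),\qquad M_n=\max(0,W_1,\ldots,W_n).
\]
Since $W_n-W_{n-k}=S_kg(Z_n)$, we have the duality relation
\begin{equation}\label{dual}
M_n-M_{n-1}=I_n(Z_n)^+ .
\end{equation}

Take an independent Poisson process of intensity one on $(0,\infty)$. Call the time $n$ \emph{marked} if $(M_{n-1},M_n]$ contains one of its points. Given the chain, the times are marked independently, with probabilities $1-e^{-(M_n-M_{n-1})}$. Let $\sigma_1<\sigma_2<\cdots$ be the marked times. At such a time $W_n=M_n$, so the whole construction starts afresh from the state $Z_n$.

For a word $w$ of length $n$, define
\[
G_w(z)=\PP_z(\sigma_1=n,\ Z_n=wz)=P_w(z)\big(e^{-M_{n-1}}-e^{-M_n}\big),
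\]
where the maxima are computed along the path from $z$ to $wz$. For $s\in[0,1]$, the \emph{ladder operator} is
\[
\cR_s\varphi(z)=\sum_ws^{|w|}G_w(z)\varphi(wz)=\EE_z\big[s^{\sigma_1}\varphi(Z_{\sigma_1});\ \sigma_1<\infty\big].
\]
We write $\cR=\cR_1$. Let $\cW^k$ be the set of $k$-tuples of words $\w=(w_1,\ldots,w_k)$ for which $w_k\cdots w_1$ is a word. This concatenation is also denoted by $\w$. Put $G_\w(z)=\prod_iG_{w_i}(w_{i-1}\cdots w_1z)$, so that
\[
\cR_s^k\varphi(z)=\sum_{\w\in\cW^k}s^{|\w|}G_\w(z)\varphi(\w z).
\]

\begin{lemma}\label{lem:sum}
The sum $L_1=\sum_w\|G_w\|$ is finite, and
\begin{equation}\label{sumk}
\sum_{\w\in\cW^k}\|G_\w\|\le L_1\prod_{i=1}^{k-1}\big(\|\cR1\|_\infty+2L_1\theta^i\big).
\end{equation}
In particular these sums are bounded by a constant $L\ge1$, and $s\mapsto\cR_s$ is continuous on $[0,1]$ in the operator norm of $\mathscr B$.
\end{lemma}

\begin{proof}
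Let $|w|=n$. Along the path from $z$ to $wz$, the quantities $W_k$ and $M_k$ are Lipschitz functions of $z$, with a constant $C_1$ independent of $w$ and $k$. By \eqref{gibbs}, $\|G_w\|\le C\nu[w]\inf_ze^{-M_{n-1}}$, where $z$ ranges over the points with $wz\in\X^+$. If $G_w$ is not identically zero, then $W_n\ge M_{n-1}-2C_1$ for all these $z$. Hence
\[
\sum_{|w|=n}\|G_w\|\le C\,\EE_\nu\big[e^{-M_{n-1}};\ W_n\ge M_{n-1}-2C_1\big].
\]
On the event in this expectation, Lemma \ref{lem:up} with $R=2C_1+1$ shows that $M_{n+\ell}\ge M_{n-1}+1$ with conditional probability at least $\delta$. The right side is thus at most $C\,\EE_\nu[e^{-M_{n-1}}-e^{-M_{n+\ell}}]$. The sum over $n$ telescopes, and $L_1<\infty$.

Let $\w\in\cW^k$, and fix $z^*$ with $\w z^*\in\X^+$. On its domain, $z\mapsto G_w(\w z)$ is bounded by $G_w(\w z^*)+\theta^k\|G_w\|$ and has Lipschitz constant at most $\theta^k\|G_w\|$. Outside this domain $G_\w$ vanishes. Therefore
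\[
\|G_{(\w,w)}\|\le\|G_\w\|\big(G_w(\w z^*)+2\theta^k\|G_w\|\big).
\]
Summing over $w$ and $\w$ gives \eqref{sumk} by induction. The last assertions follow, since $\cR1\le1$ and $\|G_w\cdot\varphi(w\,\cdot)\|\le\|G_w\|\|\varphi\|$.
\end{proof}

\subsection{Spectral gap}
Note that $\cR1=1$ if and only if $\sup_nW_n=\infty$, $\PP_z$-almost surely for every $z$.

\begin{proposition}\label{prop:gap}
Assume that $\cR1=1$. There is a probability measure $\pi$ on $\X^+$ such that $\|\cR^k\varphi-\pi(\varphi)\|\le C\varkappa^k\|\varphi\|$. For $s\le1$ close to $1$,
\begin{equation}\label{pert}
\|\cR_s^k\varphi-\lambda_s^k\pi_s(\varphi)e_s\|\le C\varkappa^k\|\varphi\|,
\end{equation}
where $\cR_se_s=\lambda_se_s$, $\pi_s(e_s)=1$ and $0<\lambda_s\le s$. The triple $(\lambda_s,e_s,\pi_s)\in\R\times\mathscr B\times\mathscr B^*$ is continuous in $s$ and equals $(1,1,\pi)$ at $s=1$.
\end{proposition}

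\begin{proof}
Let $\osc\varphi=\sup\varphi-\inf\varphi$. Lemma \ref{lem:sum} gives the Doeblin--Fortet inequality
\[
\Lip(\cR^k\varphi)\le\theta^k\Lip\varphi+L\osc\varphi .
\]
Choose $j$ with $L\theta^j\le1/2$, and apply Lemma \ref{lem:up} with $R=j$. By \eqref{dual}, $G_{v(z)}(z)\ge c_1>0$ for all $z$. All the points $v(z)z$ lie in one cylinder of length $j$, so
\[
\osc(\cR\varphi)\le(1-c_1)\osc\varphi+c_1\theta^j\Lip\varphi .
\]
Applying this to $\cR^k\varphi$, we get $\osc(\cR^{k+1}\varphi)\le(1-c_1/2)\osc\varphi+\theta^k\Lip\varphi$. Hence, for large $k$, the operator $\cR^{k+1}$ contracts the seminorm $\osc+\frac{c_1}{4L}\Lip$ by the factor $1-c_1/4$.

The intervals $[\inf\cR^k\varphi,\sup\cR^k\varphi]$ are nested, so $\cR^k\varphi$ converges exponentially fast to a constant $\pi(\varphi)$. The laws of $Z_{\sigma_k}$ form a Cauchy sequence for the bounded Lipschitz metric, which is complete, so $\pi$ is a probability measure. The rest is the perturbation theory of a simple isolated eigenvalue, together with the bound $\|\cR_s\varphi\|_\infty\le s\|\varphi\|_\infty$.
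\end{proof}

\section{Spitzer's identity for dynamical systems}\label{sec:zeta}

\subsection{The zeta function of the ladder operator}
Let $w^\infty$ be the periodic repetition of a word $w$. In the sums below, the terms for which this sequence is not admissible are zero. Define
\[
\tr_k(s)=\sum_{\w\in\cW^k}s^{|\w|}G_\w(\w^\infty),\qquad
\rho_n=\sum_{T^nz=z}e^{-S_n\psi(z)}\big(1-e^{-S_ng(z)}\big)^+ .
\]

\begin{lemma}\label{lem:cyclic}
For $s\in[0,1]$ we have $\displaystyle\sum_{k\ge1}\frac{\tr_k(s)}k=\sum_{n\ge1}\frac{\rho_ns^n}n$.
\end{lemma}

\begin{proof}
Fix $n$. If $T^nz=z$, let $(z_j)_{j\in\mathbb Z}$ be the $n$-periodic sequence with $z_0=z$ and $Tz_j=z_{j-1}$. Define $W_j$ for all $j\in\mathbb Z$ by $W_0=0$ and $W_j-W_{j-1}=g(z_j)$. Tuples $\w\in\cW^k$ of total length $n$ with $\w^\infty=z$ correspond bijectively to subsets $J\subset\mathbb Z/n\mathbb Z$ with $0\in J$ and $|J|=k$, the elements of $J$ being the partial sums of the $|w_i|$.

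Regard $J$ as a periodic subset of $\mathbb Z$. Then $G_\w(z)\ne0$ if and only if $W_j>W_i$ whenever $j'\le i<j$ and $j'<j$ are consecutive elements of $J$. Equivalently, each $j\in J$ is a strict record, that is, $W_j>W_i$ for all $i<j$. This forces $S_ng(z)>0$.

Assume then that $S_ng(z)>0$, and let $\Delta_j=\sup_{i\le j}W_i-\sup_{i<j}W_i$. This sequence is $n$-periodic, and its sum over a period is $S_ng(z)$. Let $\mathcal J$ be the random subset of $\mathbb Z/n\mathbb Z$ which contains each $j$ independently with probability $1-e^{-\Delta_j}$. We have
\[
G_\w(z)=e^{-S_n\psi(z)}\,\PP(\mathcal J=J).
\]
Indeed, both sides vanish unless all the elements of $J$ are strict records. If they are, the running maximum restarted at an element of $J$ has increments $\Delta_j$, and the two products agree.

The coefficient of $s^n$ on the left side of the lemma is therefore the sum, over these $z$, of $e^{-S_n\psi(z)}\EE[|\mathcal J|^{-1};\,0\in\mathcal J]$. The sum is unchanged if $z$ is replaced by $z_j$, which replaces $0$ by $j$ in the expectation. Averaging over $j$ turns the expectation into $\frac1n\PP(\mathcal J\ne\emptyset)=\frac1n(1-e^{-S_ng(z)})$.
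\end{proof}

\begin{lemma}\label{lem:trace}
If $\cR1=1$, then $|\tr_k(s)-\lambda_s^k|\le C\varkappa^{k/2}$ for all $k\ge1$ and all $s\le1$ close to $1$.
\end{lemma}

\begin{proof}
Since $\tr_1(s)\le L$, we may assume $k\ge2$. Let $j=\lfloor k/2\rfloor$ and write $\w=(\w',\w'')$, with $\w'\in\cW^{k-j}$ and $\w''\in\cW^j$. For each $\w''$ choose a point $z''\in[\w'']$. The sequences $\w^\infty$ and $z''$ share their first $j$ letters, and $\w^\infty$ is admissible exactly when $\w z''$ is. By Lemma \ref{lem:sum} and \eqref{pert},
\begin{align*}
\tr_k(s)&=\sum_\w s^{|\w|}G_\w(z'')+O(\theta^j)=\sum_{\w''}s^{|\w''|}\big(\cR_s^{k-j}G_{\w''}\big)(z'')+O(\theta^j)\\
&=\lambda_s^{k-j}\,\pi_s\Big(\sum_{\w''}s^{|\w''|}e_s(z'')G_{\w''}\Big)+O(\varkappa^j).
\end{align*}
The last sum is within $C\theta^j$ of $\cR_s^je_s=\lambda_s^je_s$ in $\mathscr B$, again by Lemma \ref{lem:sum}.
\end{proof}

\subsection{From periodic orbits to the Gibbs measure}
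\begin{lemma}\label{lem:compare}
We have $\rho_n=\nu(S_nf\ge0)+O(n^{-1/5})$.
\end{lemma}

\begin{proof}
Let $\nu_n$ be the measure giving mass $e^{-S_n\psi(z)}$ to each $z$ with $T^nz=z$. By \eqref{gibbs}, $\nu_n\le C\nu$ on cylinders of length $n$. Let $m=\lfloor\log^2n\rfloor$, let $w$ be a word of length $n-m$ and let $z\in[w]$. By \eqref{gibbs} and \eqref{gap},
\[
\nu_n[w]=\sum_{|w'|=m}P_{ww'}\big((ww')^\infty\big)=\cL^mP_w(z)+O(\theta^{n-m}\nu[w])=\nu[w]\big(1+O(\varkappa^m)\big).
\]
Thus $\nu_n(\bar S_{n-m}\ge0)=\nu(\bar S_{n-m}\ge0)+O(\varkappa^m)$.

Let $y$ be the least number $\ge y_0$ with $\nu(|\bar S_1|>y)\le n^{-1/2}$. Either $y=y_0$ or $\nu(|\bar S_1|\ge y)\ge n^{-1/2}$. For a large constant $K$, let $E$ be the event that $|\bar S_{n-m}|\le Kmy$ or that $|\bar f(x_i)|>y$ for some $n-m\le i<n$. In both cases Lemma \ref{lem:conc} gives
\[
\nu(E)+\nu_n(E)\le Cm\,n^{-1/4}\log n+Cm\,n^{-1/2}.
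\]
Outside $E$, the sums $S_nf$ and $S_ng$ have the sign of $\bar S_{n-m}$ and modulus at least $m$. There, both $\ind_{\{S_nf\ge0\}}$ and $(1-e^{-S_ng})^+$ are within $e^{-m}$ of $\ind_{\{\bar S_{n-m}\ge0\}}$. The lemma follows.
\end{proof}

Define finite measures $U_n$ on $\X^+$ by
\begin{equation}\label{Un}
U_n(\varphi)=\EE_\nu[\varphi(Z_n);\ n\text{ is marked}]=\int\varphi\,\big(1-e^{-I_n}\big)^+d\nu .
\end{equation}
The second expression comes from \eqref{dual}. It shows that $U_n$ is non-increasing in $n$, and that $U_n(1)>0$ by Lemma \ref{lem:up}.

\begin{proposition}\label{prop:spitzer}
Under {\rm(N)}, the following are equivalent:
\[
{\rm(i)}\ \cR1=1;\qquad{\rm(ii)}\ \sum_n\frac{\nu(S_nf\ge0)}n=\infty;\qquad{\rm(iii)}\ \sup_nS_nf=\infty\quad\nu\text{-a.s.}
\]
When they hold, there is $c_*>0$ such that $q_n=c_*U_n(1)$ satisfies \eqref{spitzer}.
\end{proposition}

\begin{proof}
Assume (i). By \eqref{pert}, as $s\uparrow1$,
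\[
\sum_{n\ge1}s^nU_n(1)=\sum_{k\ge1}\nu(\cR_s^k1)\sim\frac1{1-\lambda_s}.
\]
By Lemma \ref{lem:cyclic},
\[
\sum_{n\ge1}\frac{s^n}n\nu(S_nf\ge0)+\log(1-\lambda_s)=\sum_{n\ge1}\frac{s^n}n\big(\nu(S_nf\ge0)-\rho_n\big)+\sum_{k\ge1}\frac{\tr_k(s)-\lambda_s^k}k .
\]
By Lemmas \ref{lem:trace} and \ref{lem:compare}, the right side has a finite limit as $s\uparrow1$. This proves (ii) and the last assertion.

If (i) fails, then $\PP_z(\sup W_n<\infty)>0$ for some $z$. By the upper bound in \eqref{gibbs}, the same holds for $\PP_\nu$. By the lower bound, after inserting a connector, there are $K,c>0$ with $\PP_{z'}(\sup W_n\le K)\ge c$ for all $z'$. Hence $\|\cR1\|_\infty<1$, and $\tr_k(1)$ decays exponentially by \eqref{sumk}. Lemmas \ref{lem:cyclic} and \ref{lem:compare} show that (ii) fails.

We have shown in particular that (ii) holds if and only if $\sup W_n=\infty$, $\PP_\nu$-almost surely. This means that the backward sums $\sum_{k=1}^nf\circ T^{-k}$ are $\nu$-almost surely unbounded above. Conditions (N) and (ii) are invariant under time reversal, so the same statement for the reversed system gives the equivalence of (ii) and (iii).
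\end{proof}

\section{The harmonic measure}\label{sec:harm}

In this section $f$ is oscillating, so that $\cR1=1$. We set $q_n=c_*U_n(1)$.

\subsection{A ratio limit theorem}
\begin{lemma}\label{lem:ratio}
We have $q_{n+1}/q_n\to1$, and $U_n/U_n(1)\to\pi$ weakly. For all $R,\ee>0$ there is $K$ such that $U_n(\min_{K\le j\le n}S_jg<R)\le\ee\,U_n(1)$ for $n>K$.
\end{lemma}

\begin{proof}
Let $\mathcal F\subset\cW^k$ be finite, let $K=\max_{\w\in\mathcal F}|\w|$ and let $n>K$. For $\w\in\mathcal F$, let $E_\w$ be the event that $n-|\w|$ is marked and that the words leading to the next $k$ marked times are $w_1,\ldots,w_k$. These events are disjoint, and $n$ is marked on each of them. By the restarting property and the monotonicity of $U_n$, we get for $\varphi\ge0$
\begin{equation}\label{last}
U_n(\varphi)\ge\sum_{\w\in\mathcal F}\EE_\nu[\varphi(Z_n);E_\w]=\sum_{\w\in\mathcal F}U_{n-|\w|}\big(G_\w\,\varphi(\w\,\cdot)\big)\ge U_{n-1}\Big(\sum_{\w\in\mathcal F}G_\w\,\varphi(\w\,\cdot)\Big).
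\end{equation}
By Lemma \ref{lem:sum}, the last sum tends uniformly to $\cR^k\varphi$ as $\mathcal F$ increases to $\cW^k$. Taking $\varphi=1$ gives $q_n/q_{n-1}\to1$. For $0\le\varphi\in\mathscr B$ we obtain $\liminf_n U_n(\varphi)/U_n(1)\ge\inf\cR^k\varphi$, which tends to $\pi(\varphi)$ as $k\to\infty$. The same bound for $\|\varphi\|_\infty-\varphi$ yields the weak convergence.

The variable $W_{\sigma_k}$ is at least the $k$-th Poisson point. So for large $k$ we have $\PP_z(W_{\sigma_k}\ge R+2C_0)\ge1-\ee/2$ for all $z$. We can therefore choose $\mathcal F$ so that $\sum_{\mathcal F}G_\w\ge1-\ee$ everywhere and $S_{|\w|}g\ge R$ on $[\w]$ for every $\w\in\mathcal F$. On $E_\w$ we have $W_{n-|\w|}=M_{n-|\w|}$, whence, for $K\le j\le n$,
\[
S_jg(Z_n)=W_n-W_{n-j}\ge W_n-W_{n-|\w|}\ge R .
\]
By \eqref{last}, the union of the events $E_\w$ has probability at least $(1-\ee)U_n(1)$.
\end{proof}

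\begin{proposition}\label{prop:weights}
For every $R>0$ there are $R'$ and functions $\chi_n$ with $\ind_{\Omega_n^R}\le\chi_n\le\ind_{\Omega_n^{R'}}$, such that $q_n^{-1}\chi_n\nu$ converges weakly to a finite measure $\eta$ on $\X$. In particular, the measures $q_n^{-1}\ind_{\Omega_n^R}\nu$ are bounded and tight. Moreover,
\begin{equation}\label{loc}
\lim_{K\to\infty}\limsup_{n\to\infty}\ q_n^{-1}\,\nu\Big(\Omega_n^R,\ \min_{K\le j\le n}\bar S_j<R\Big)=0 .
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:up} with $R+C_0$ in place of $R$, and set
\[
\chi_n(z)=\frac{(1-e^{-I_{n+\ell}(v(z)z)})^+}{1-e^{-I_\ell(v(z)z)}} .
\]
The two inequalities follow from $I_{n+\ell}=\min(I_\ell,\ S_\ell g+I_n\circ T^\ell)$. Define $H$ on $\X^+$ by
\[
H(v(z)z)=P_{v(z)}(z)^{-1}\big(1-e^{-I_\ell(v(z)z)}\big)^{-1},
\]
and by $H=0$ elsewhere. This function is bounded and continuous. Since $\nu$ is $\cL$-invariant, every bounded measurable $\varphi$ on $\X^+$ satisfies
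\[
\int\varphi\chi_n\,d\nu=U_{n+\ell}(H\cdot\varphi\circ T^\ell).
\]
Lemma \ref{lem:ratio} now gives the weak convergence on $\X^+$. It also gives \eqref{loc}, because $S_\ell g$ is bounded where $H\ne0$. Finally, by \eqref{product}, the conditional expectation given $z$ of a bounded continuous function on $\X$ is bounded and continuous. Hence the convergence holds on $\X$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Formula \eqref{spitzer} was proved in Proposition \ref{prop:spitzer}. Let $\varphi$ be a test function vanishing for $|t|>t_0$, let $R=t_0+C_0$, and put
\begin{equation}\label{Phi}
\Phi_n(x)=\int\varphi(x,t)\ind_{\{\tau_t^f(x)>n\}}\,dt .
\end{equation}
Since $\tau_t^f>n$ means $t\ge-\min_{1\le k\le n}S_kf$, these functions are continuous and uniformly bounded. The function $\Phi_n$ vanishes outside $\Omega_n^R$, so $\nu(\Phi_n)=\nu(\Phi_n\chi_n)$. For $n>K$ we have $\Phi_n=\Phi_K$ unless $\min_{K\le j\le n}\bar S_j<R$. By Proposition \ref{prop:weights}, with \eqref{loc} applied to $R'$,
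\[
\lim_{n\to\infty}q_n^{-1}\nu(\Phi_n)=\lim_{K\to\infty}\eta(\Phi_K)=\int\varphi(x,t)\ind_{\{\tau_t^f(x)=\infty\}}\,\eta(dx)dt .
\]
This defines $\mu^f$ on every strip $\{|t|<t_0\}$, consistently, and proves \eqref{ratio}.

The non-decreasing functions $t\mapsto\nu(\tau_t^f>n)/q_n$ converge as distributions. Their limit is thus a finite non-decreasing function $V^f$, and they converge at its continuity points. For $t\ge2\|h\|_\infty$ we have $\nu(\tau_t^f>n)\ge\nu(I_n>0)\ge U_n(1)$, so $V^f$ is positive for large $t$.

By the invariance of $\nu$ and of the Lebesgue measure,
\[
\int\varphi\,\ind_{\{\tau_t^f>n+1\}}\,d\nu\,dt=\int\varphi\big(T^{-1}x,t-f(T^{-1}x)\big)\ind_{\{t\ge0\}}\ind_{\{\tau_t^f(x)>n\}}\,\nu(dx)dt .
\]
Suppose that $\varphi$ vanishes unless $x_0$ is a given letter. Then the first factor on the right is a test function. Since $\mu^f(t=0)=0$ and $q_{n+1}\sim q_n$, we obtain \eqref{harm} for such $\varphi$. The general case follows by summing over the letters. \qed

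\begin{proof}[Proof of Corollary \ref{cor:spitzer}]
Here and below, the facts on regular variation are taken from \cite{BGT}. Let $\Lambda(y)$ be the right side of \eqref{spitzer} at $s=e^{-y}$. This function is convex, so it is regularly varying at $0$ with index $-\rho$ if and only if
\[
-y\Lambda'(y)/\Lambda(y)=y\sum_{n\ge1}e^{-ny}\nu(S_nf\ge0)
\]
tends to $\rho$. By Karamata's Tauberian theorem, this is equivalent to \eqref{spcond}. Since $(q_n)$ is monotone, the same theorem shows that $\Lambda$ is regularly varying with index $-\rho$ if and only if $(q_n)$ is with index $\rho-1$, and it gives \eqref{qn}. In the symmetric case, Lemma \ref{lem:conc} yields $\nu(S_nf\ge0)=1/2+O(n^{-1/2}\log n)$, so the exponential in \eqref{qn} has a positive finite limit.
\end{proof}

Lemma \ref{lem:conc} also gives $\sum_n\nu(S_nf=0)/n<\infty$. Under \eqref{spcond}, multiplying the formulas \eqref{qn} for $f$ and $-f$, we find
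\begin{equation}\label{qq}
q_n^f\,q_n^{-f}\sim c/n .
\end{equation}

\subsection{Two renewal bounds}
\begin{lemma}\label{lem:renewal}
For every $R>0$, the sums $\sum_k\nu(\Omega_k^R,\ |\bar S_k-y|\le1)$ are bounded uniformly in $y\in\R$. If \eqref{spcond} holds with $\rho\in(0,1)$, then $\nu(\Omega_n^t)\le C(1+t)q_n$ for all $t\ge0$ and $n\ge1$.
\end{lemma}

\begin{proof}
For a suitable $R'$, the sum is at most the expected number of times $k$ with $W_k\ge y-R'$ and $M_k\le y+R'$. By Lemma \ref{lem:up}, after each such time the maximum exceeds $y+R'$ within $\ell$ steps with probability at least $\delta$. The expected number is therefore at most $\ell/\delta$.

Let $\bar\tau_t=\inf\{k\ge1:\bar S_k<-t\}$ and $R=1+3C_0$. Then $\bar\tau_{t+1}\le\bar\tau_t+\bar\tau_R\circ T^{\bar\tau_t}$. By \eqref{mix}, the function $F(t)=\nu(\min(\bar\tau_t,n))$ satisfies $F(t+1)\le F(t)+CF(R)$. Moreover $F(R)\le C\sum_{k\le n}q_k\le Cnq_n$. Hence $n\,\nu(\Omega_n^t)\le F(t)\le C(1+t)nq_n$.
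\end{proof}

\section{Conditioned limit theorems}\label{sec:clt}

In this section and the next we assume (S).

\subsection{The unconditioned process}
\begin{lemma}\label{lem:fclt}
The processes $Y^n$ converge in law to $Y$ in $D[0,1]$. There is $C_1$ such that, for all $m,N\ge1$,
\begin{equation}\label{tail}
\nu\Big(\max_{k\le m}|\bar S_k|>C_1B_{mN}\Big)\le1/N .
\end{equation}
\end{lemma}

\begin{proof}
By (S), $S_mf/B_n\to0$ in probability whenever $m=o(n)$. Inserting gaps of length $\lfloor\sqrt n\rfloor$ and using \eqref{mix}, we get the convergence of the finite-dimensional laws. For a bounded stopping time $\sigma$ of $(\bar S_k)$, \eqref{mix} gives
\[
\nu(|\bar S_{\sigma+m}-\bar S_\sigma|>\ee B_n)\le C\nu(|\bar S_m|>\ee B_n-3C_0).
\]
The right side tends to zero if $m=o(n)$, so tightness follows from Aldous' criterion \cite{Al}.

Let $E$ be the event in \eqref{tail} and suppose that $\nu(E)>1/N$. By \eqref{mix} and the second moment inequality, $\nu(\bigcup_{i<N}T^{-im}E)\ge c$, with $c$ independent of $C_1$, $m$ and $N$. On this union, $2\max_{k\le mN}|\bar S_k|\ge C_1B_{mN}-3C_0$. For large $C_1$ this contradicts tightness.
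\end{proof}

\subsection{Proof of Theorem \ref{thm:meander}}
We use two classical facts: the law of $\inf Y=\inf_{u\le1}Y_u$ has no atoms, and $Y$ conditioned on $\inf Y\ge-y$ converges in law to $Y^+$ as $y\downarrow0$ \cite{Cha,CD}.

We may assume that $\varphi\ge0$, that $\Psi$ is bounded and Lipschitz for the Skorokhod metric, and that $\EE\Psi(Y^+)=0$. Let $R$ and $\Phi_n$ be as in \eqref{Phi}, and write $\Omega_n=\Omega_n^R$. By \eqref{loc}, it suffices to show that
\begin{equation}\label{goal}
\int_{\Omega_n}\Phi\,\Psi(Y^n)\,d\nu=o(q_n)
\end{equation}
for $\Phi=\Phi_K$, with $K$ fixed. By the tightness in Proposition \ref{prop:weights}, we may instead take for $\Phi$ a bounded function of finitely many coordinates. Fix a small $\ee>0$ and let $k=\lfloor\ee n\rfloor$.

We first show that the path is small up to time $k$. For $2^i\le k$, let $N_i=\lceil(n/2^i)^{1-\rho/2}\rceil$ and
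\[
E_i=\Big\{\max_{j\le2^i}|\bar S_j\circ T^{2^i}|>C_1B_{2^iN_i}\Big\}.
\]
By \eqref{mix}, \eqref{tail} and Potter's bounds,
\[
\nu(\Omega_n\cap E_i)\le Cq_{2^i}/N_i\le Cq_n(2^i/n)^{\rho/4},\qquad B_{2^iN_i}\le CB_n(2^i/n)^{\rho/(4\alpha)} .
\]
Also $\nu(|\bar S_1|>C_1B_{N_0})\le1/N_0=o(q_n)$. Put $\delta=C\ee^{\rho/(4\alpha)}$ and $D=\{\max_{j\le k}|\bar S_j|\le\delta B_n\}$. Summing over $i$, we find $\nu(\Omega_n\setminus D)\le C\ee^{\rho/4}q_n$ for large $n$.

Let $\widetilde Y^n_u=\bar S_{\lfloor(n-k)u\rfloor}\circ T^k/B_n$. On $D$, the Skorokhod distance from $Y^n$ to $\widetilde Y^n$ is at most $\ee+\delta+o(1)$. Let $\mathscr F$ be the $\sigma$-algebra of the coordinates $<k$. By \eqref{mix}, the conditional law of the coordinates $\ge k$ is at most $C\nu$, and that of the coordinates $\ge k+m$ is within $C\varkappa^m$ of $\nu$. Hence, given $\mathscr F$, the process $\widetilde Y^n$ converges in law to $\widetilde Y=(1-\ee)^{1/\alpha}Y$, uniformly in the conditioning.

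On $\Omega_k\cap D$, put $y=\bar S_k/B_n\le\delta$. There the event $\Omega_n$ lies between the two events $\{\inf\widetilde Y^n\ge-y\pm C/B_n\}$. Since $\inf\widetilde Y$ has no atoms, we have uniformly
\begin{align*}
\nu\big(\Psi(\widetilde Y^n)\ind_{\Omega_n}\mid\mathscr F\big)&=\EE\big[\Psi(\widetilde Y);\ \inf\widetilde Y\ge-y\big]+o(1),\\
\nu(\Omega_n\mid\mathscr F)&=\PP(\inf\widetilde Y\ge-y)+o(1).
\end{align*}
By the convergence to the meander, the first quantity is bounded in modulus by $\omega(\ee)\nu(\Omega_n\mid\mathscr F)+o(1)$, where $\omega(\ee)\to0$ as $\ee\to0$. For large $n$ the function $\Phi$ is $\mathscr F$-measurable, and $\nu(\Omega_k)=O(q_n)$ for fixed $\ee$. The left side of \eqref{goal} is thus bounded in modulus by
\[
C\big(\ee^{\rho/4}+\ee+\delta+\omega(\ee)\big)q_n+o(q_n).
\]
Letting $\ee\to0$ ends the proof. \qed

\subsection{Proof of Corollary \ref{cor:light}}
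By \eqref{qq}, it suffices to treat the case $f^+\in L^2$. We have $M_n=\max_{0\le k\le n}(S_ng-S_kg)(Z_n)$. By Lemma \ref{lem:fclt}, $M_n/B_n$ converges in law under $\PP_\nu$ to $Y_1-\inf Y$. It is uniformly integrable by \eqref{tail} and Potter's bounds, because $\alpha>1$. So $\EE_\nu M_n\sim cB_n$. By \eqref{dual}, the increments of $\EE_\nu M_n$ are the non-increasing numbers $\nu(I_n^+)$, and the monotone density theorem gives $\nu(I_n^+)\sim cB_n/n$.

On the other hand, $\nu(I_n^+)=\int_0^\infty\nu(\tau^g_{-t}>n)\,dt$. Decomposing according to the first letter, and using \eqref{mix} and Lemma \ref{lem:renewal}, we get
\[
\nu(\tau_{-t}^g>n)\le Cq_n\,\nu\big((\bar S_1-t+C)^+\big).
\]
The right side is integrable over $t>0$, since $f^+\in L^2$. The observables $f$ and $g$ give the same measures $U_n$. By Theorem \ref{thm:main} for $g$ and dominated convergence, $\nu(I_n^+)/q_n$ has a finite limit. This limit is positive, because $\nu(I_n^+)\ge U_n(1)$. \qed

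\section{Proof of Theorem \ref{thm:llt}}\label{sec:llt}

Let $\phi$ be the density of $Y_1$. It is bounded and Lipschitz, and $\phi(0)>0$. We need the local limit theorem of Aaronson and Denker in the following uniform form.

\begin{lemma}\label{lem:mllt}
Let $\mathscr H$ be a uniformly bounded and uniformly Lipschitz family of functions on $\X^+\times\R$, each supported in the product of $\X^+$ with an interval of a fixed length. As $m\to\infty$, uniformly in $H\in\mathscr H$, $z\in\X^+$ and $t\in\R$,
\[
B_m\sum_{|w|=m}P_w(z)H\big(wz,t-S_mg(wz)\big)=\int H(z',t')\,\phi\Big(\frac{t-t'}{B_m}\Big)\nu(dz')dt'+o(1).
\]
\end{lemma}

\begin{proof}
By \cite[Sections 2--4]{AD}, the operators $\cL_\xi=\cL(e^{i\xi g}\,\cdot)$ are norm continuous in $\xi$, and they have spectral radius less than $1$ for $\xi\ne0$, by aperiodicity. For small $|\xi|$ we have $\cL_\xi^m=\lambda(\xi)^m\Pi_\xi+O(\varkappa^m)$, with $\Pi_\xi$ continuous and $\Pi_0=\nu$. By (S), $\lambda(\xi/B_m)^m\to\EE e^{i\xi Y_1}$ locally uniformly. If $1\le|\xi|\le\delta B_m$ with $\delta$ small, choose $j$ with $1\le|\xi|B_j/B_m\le2$. Then $|\lambda(\xi/B_m)|^j\le e^{-c}$, and Potter's bounds give $|\lambda(\xi/B_m)|^m\le\exp(-c|\xi|^{\alpha/2})$.

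We may centre the supports at $0$. Fourier inversion and dominated convergence prove the lemma for the convolution of $H$, in the variable $t$, with a fixed Fej\'er kernel. As the kernel concentrates, this convolution differs from $H$ by $o(1)/(1+t^2)$, uniformly on $\mathscr H$. The function $1/(1+t^2)$ is dominated by an integrable function with compactly supported Fourier transform, for which the left side is bounded. The error is therefore negligible.
\end{proof}

In particular $\sup_t\nu(|S_mf-t|\le R)\le C_R/B_m$. Let $E$ depend on $x_0,\ldots,x_{k-1}$ and $E'$ on $x_{k+m},\ldots,x_{n-1}$. Summing over the corresponding words and using \eqref{mix}, we get
\begin{equation}\label{apriori}
\nu(E\cap E',\ |S_nf|\le R)\le C_R\,\nu(E)\nu(E')/B_m .
\end{equation}

Let $\check q_n$ be the sequence associated with $\check\mu$. By \eqref{qn} and \eqref{qq}, $q_n\check q_n\sim c/n$. It suffices to prove Theorem \ref{thm:llt} for $F=\varphi\otimes\varphi'$, where $\varphi$ and $\varphi'$ are non-negative Lipschitz test functions. Let $J_n$ be the integral in the theorem. Fix $\ee\in(0,1/4)$, and let $k=\lfloor(1-\ee)n/2\rfloor$ and $m=n-2k$. Let $J_n^\ee$ be the same integral with the constraints $t+S_jf\ge0$ removed for $k<j<n-k$.

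\emph{The middle constraints.} For a suitable $R$, the points contributing to $J_n^\ee-J_n$ satisfy $|S_nf|\le R$ and belong to
\[
E=\Omega_k^R\cap\Big\{\min_{k<j\le n-k}\bar S_j<R\Big\}.
\]
By Theorem \ref{thm:main} for the reversed system, their letters $x_j$ with $3n/4\le j<n$ form a word in a set of measure at most $C\check q_n$. Let $t_1>R+C_0$ be a continuity point of $V^f$. By \eqref{loc} and regular variation,
\[
\nu(E)\le\nu(k<\tau^f_{t_1}\le n-k)+o(q_n)\le C\ee q_n+o(q_n).
\]
Hence \eqref{apriori}, with a gap of length about $k-n/4$, gives for large $n$
\begin{equation}\label{middle}
0\le J_n^\ee-J_n\le C\ee\,q_n\check q_n/B_n .
\end{equation}

\emph{The main term.} We have $J_n^\ee=\int H(x,t)H'(T^mx,t+S_mg(x))\,\nu(dx)dt$, where, with $\chi=\ind_{[0,\infty)}$,
\begin{align*}
H\big(T^kx,\ t+S_kf(x)+h(T^kx)\big)&=\varphi(x,t)\,\chi\big(t+\min_{1\le j\le k}S_jf(x)\big),\\
H'\big(x,\ t+h(x)\big)&=\varphi'\big(T^kx,t+S_kf(x)\big)\,\chi\big(t+\min_{0\le j<k}S_jf(x)\big).
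\end{align*}
For the moment, replace $\chi$ by a non-decreasing Lipschitz function which agrees with it outside $[-\delta,\delta]$. Write $x=y\cdot z$. The function $H$ is then Lipschitz in $(z,t)$, uniformly in $y$ and $k$. It vanishes unless $y$ lies in a set of measure at most $Cq_k$ and $t$ lies in an interval of bounded length depending on $y$. Symmetrically, $H'$ is uniformly Lipschitz in $(y,t)$. It vanishes unless $z$ lies in a set of measure at most $C\check q_k$ and $t$ lies in an interval of bounded length depending on $z$.

Fix $j\ge1$ and let $H''(x,t)=H'(T^jx,t+S_jg(x))$. This function is within $C\theta^j$ of its conditional expectation given $z$. By \eqref{apriori}, replacing it by this conditional expectation in
\[
\int H(x,t)\,H''\big(T^{m-j}x,t+S_{m-j}g(x)\big)\,\nu(dx)dt
\]
causes an error of at most $C\theta^jq_k\check q_k/B_m$. After this replacement, use \eqref{product} and the duality between $T$ and $\cL$, and apply Lemma \ref{lem:mllt} to each function $(z,t)\mapsto\Theta(y,z)H(y\cdot z,t)$. The integral becomes
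\[
\frac1{B_m}\iint H(x,t)H''(x',t')\,\phi\Big(\frac{t'-t}{B_m}\Big)\nu(dx)dt\,\nu(dx')dt'+o\Big(\frac{q_k\check q_k}{B_m}\Big).
\]
Here $H''$ can be replaced by $H'$: by \eqref{mix}, this changes the double integral by at most $Cq_k\check q_k\,\nu\big(\min(1,(|\bar S_j|+C)/B_m)\big)=o(q_k\check q_k)$. Since $j$ is arbitrary, the error $C\theta^j$ can be discarded.

Let $\varphi_\chi(x,t)=\int\varphi(x,t+s)\chi'(s)\,ds$. By Theorem \ref{thm:meander}, the image of $q_k^{-1}H\,d\nu\,dt$ under $(x,t)\mapsto t/B_k$ converges to $\mu^f(\varphi_\chi)$ times the law of $Y_1^+$. The analogous statement holds for $H'$, with $\check q_k$, $\check\mu$ and the meander $\check Y^+$ of $-Y$. We now take $\chi$ above and below $\ind_{[0,\infty)}$ and let $\delta\to0$. This gives
\[
\lim_{n\to\infty}\frac{B_nJ_n^\ee}{q_n\check q_n}=c_\ee\,\mu^f(\varphi)\check\mu(\varphi'),\qquad
c_\ee=\frac{2\ee^{-1/\alpha}}{1-\ee}\,\EE\,\phi\Big(\Big(\frac{1-\ee}{2\ee}\Big)^{1/\alpha}(\check Y_1^+-Y_1^+)\Big),
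\]
where the two meanders are independent. By \eqref{middle} for one pair with $\mu^f(\varphi)\check\mu(\varphi')>0$, the numbers $c_\ee$ have a finite limit as $\ee\to0$. By \eqref{middle} again, the theorem holds with some $c\ge0$.

\emph{Positivity.} By Lemma \ref{lem:mllt}, $\nu(|S_{n-p}g|\le1)\ge c'/B_n$ for large $n$. Closing words with connectors gives $\nu_n(|S_ng|\le R)\ge c'/B_n$ for some $R$, where $\nu_n$ is the $T$-invariant measure in the proof of Lemma \ref{lem:compare}. A periodic point in this event, shifted to a time $0\le j<n$ at which $S_jg$ is minimal, satisfies $I_n\ge-R$. Hence
\[
\nu_n(I_n\ge-R,\ |S_ng|\le R)\ge c'/(nB_n).
\]
Since $\nu_n\le C\nu$ on cylinders of length $n$, the same holds for $\nu$ with a larger $R$. Thus $\liminf nB_nJ_n>0$ for suitable $\varphi$ and $\varphi'$, and $c>0$. \qed

\section{Flows and non-uniformly hyperbolic systems}\label{sec:flows}

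\subsection{Proof of Theorem \ref{thm:flow}}
For a letter $a$, let $r(a)$ and $\beta(a)$ be the suprema of $r$ and $\beta$ on $[a]$. They differ from the values on $[a]$ by a bounded amount, and $|\Sigma_x|\le Cr(x_0)$ on $[0,r(x)]$. Let $E_n(t)$ be the event that $t+\Sigma_x(u)-\Sigma_x(u_0)\ge0$ for all $u\in[u_0,S_nr(x)]$. On this event $Tx\in\Omega_{n-1}^{t+Cr(x_0)}$. By \eqref{mix} and Lemma \ref{lem:renewal}, every function $H\ge0$ of the coordinates $\ge n$ satisfies
\begin{equation}\label{dom}
\int_{E_n(t)\cap\{x_0=a\}}H\,d\bP\le C\,\nu[a]\kappa(a)\big(t+r(a)\big)\,q_n\,\nu(H).
\end{equation}
The right side is summable over $a$.

\emph{Late dips are negligible.} Let $D_{K,n}^R$ be the set of points of $\Omega_n^R$ at which $S_jf+b\circ T^j<R$ for some $K\le j<n$. We claim that, for every $R$,
\begin{equation}\label{dips}
\sum_{n\le N}\nu(D_{K,n}^R)\le\ee_K\sum_{n\le N}q_n\quad\text{for all }N,\qquad\text{where }\ee_K\to0\text{ as }K\to\infty .
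\end{equation}
Suppose that this happens at $j$, with $x_j=a$. Both $S_jf$ and $S_{j+1}f$ are bounded below, and $b=-f^--\beta$. Hence $\bar S_j$ lies in the interval $[\bar f(a)^--C,\ \bar f(a)^-+\beta(a)+C]$. Also $\bar S_{j+1}\le Cr(a)$, so that $T^{j+1}x\in\Omega_{n-j-1}^{Cr(a)}$. By \eqref{mix} and Lemma \ref{lem:renewal}, the inequality in \eqref{dips} holds with
\[
\ee_K=C\sum_a\nu[a]\,r(a)\sum_{j\ge K}\nu\big(\Omega_j^R,\ |\bar S_j-\bar f(a)^-|\le\beta(a)+C\big).
\]
The inner sum is at most $C(1+\beta(a))$, by Lemma \ref{lem:renewal}. Since $(1+\beta)r$ is integrable, $\ee_K\to0$ by dominated convergence.

\emph{Survival during $n$ returns.} Fix a letter $a$ and a continuous function $\varphi\ge0$ with compact support in $(0,\infty)$. The functions
\[
\Phi_n(x)=\ind_{\{x_0=a\}}\int\varphi(t)\,\kappa_x\{u_0:(x,u_0)\in E_n(t)\}\,dt
\]
are bounded, continuous and non-increasing in $n$. For some $R$, the function $\Phi_n$ vanishes outside $\Omega_n^R$, and $\Phi_n\chi_n=\Phi_K\chi_n$ outside $D_{K,n}^{R'}$ for $n>K$, in the notation of Proposition \ref{prop:weights}. That proposition and \eqref{dips} give
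\[
\sum_{n\le N}\nu(\Phi_n)\Big/\sum_{n\le N}q_n\longrightarrow\lim_{K\to\infty}\eta(\Phi_K).
\]
Sum over $a$, using \eqref{dom}, and apply the monotone density theorem. We see that $q_n^{-1}\int\varphi(t)\bP(E_n(t))\,dt$ has a finite limit. Hence $\bP(E_n(t))/q_n\to V(t)$ at the continuity points of a finite non-decreasing function $V$.

To see that $V\not\equiv0$, choose a two-sided cylinder $D$, fixing $x_0$, on which the mass of $\kappa_x$ is bounded below. Inserting a connector and using \eqref{gibbs}, we get $\nu(D\cap\Omega_n^R)\ge cq_n$ for some $R$ and all large $n$. Remove from this set $D_{K,n}^R$ and the points where $\min_{j<K}(S_jf+b\circ T^j)<-R_1$. Choose $K$ large by \eqref{dips}, and then $R_1$ large by tightness. After summation over $n\le N$, at least half of the measure remains. For large $t$, the remaining points belong to $E_n(t)$ for every $u_0$. Thus $V(t)>0$.

\emph{Change of time.} Write $r_j=r\circ T^j$ and $E_j=E_j(t)$. On $E_n$ we have $\vartheta_t\ge\sum_{1\le j<n}r_j$. Outside $E_n$ we have $\vartheta_t\le r_0+\sum_{1\le j<n}r_j\ind_{E_j}$. Fix $0<\delta<\ee$ and let $k=\lfloor\delta n\rfloor$. First, $\bP(r_0>\ee n)=O(1/n)=o(q_n)$. Next, by \eqref{dom} and Markov's inequality, for large $n$,
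\[
\bP\Big(\sum_{1\le j<k}r_j\ind_{E_j}>\ee n\Big)\le\frac C{\ee n}\sum_{j\le k}q_j\le\frac{C\delta^\rho}\ee\,q_n .
\]
Finally, by \eqref{dom} and the ergodic theorem,
\[
\bP\Big(E_k,\ \Big|\sum_{k\le j<n}r_j-(n-k)\bar r\Big|>\ee n\Big)=o(q_k)=o(q_n).
\]
Letting $\delta\to0$, we obtain
\[
\bP\big(\vartheta_t>(\bar r+C\ee)n\big)-o(q_n)\le\bP(E_n)\le\bP\big(\vartheta_t>(\bar r-C\ee)n\big)+o(q_n).
\]
The theorem follows from the regular variation of $(q_n)$. \qed

\begin{proof}[Proof of Corollary \ref{cor:axiomA}]
By \cite{BR}, the flow is a H\"older factor of a suspension over a mixing subshift of finite type, and $\bP$ is the image of $\nu(dx)du_0/\bar r$ for a Gibbs measure $\nu$. The functions $r$, $f$ and $b$ are bounded and H\"older. The function $f$ is centred and is not a coboundary, so (S) holds with $B_n=\sqrt n$ \cite{PP}. Apply Corollary \ref{cor:light} and Theorem \ref{thm:flow}.
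\end{proof}

\subsection{Proof of Theorem \ref{thm:lsv}}
Let $r(y)=1+\min\{j\ge0:T_\gamma^jy>1/2\}$ and $F=T_\gamma^r$. We recall from \cite{LSV,Y99} that $F$ is uniformly expanding, has bounded distortion, and maps each interval $\{r=k\}$ onto $(0,1]$, and that $\Leb(r>n)\sim cn^{-1/\gamma}$. Thus $F$ is coded by the full shift on the positive integers. Its absolutely continuous invariant probability $\nu$ is a Gibbs measure, with a Lipschitz density bounded below.

Let $\Sigma_y$ be the linear interpolation of the sums $\sum_{j<k}v(T_\gamma^jy)$, and let $\kappa_y=\frac{d\Leb}{d\nu}(y)\,\delta_0$. For $y,y'\in\{r=k\}$ and $j<k$, bounded distortion gives
\[
|T_\gamma^jy-T_\gamma^jy'|\le C\Leb(r=k-j)\,|Fy-Fy'| .
\]
Summing over $j$ shows that $f$ and $b$ are locally H\"older. For any neighbourhood of $0$, all but a bounded number of the points $T^j_\gamma y$ with $j<r(y)$ lie in it. Hence $\beta$ is bounded, and $f/r\to v(0)$ as $r\to\infty$. Moreover, $f^-$ is bounded if $v(0)>0$, and $f^+$ is bounded if $v(0)<0$.

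We have $\nu(f)=0$ and $\nu(|f|>y)\sim cy^{-1/\gamma}$. Being unbounded, $f$ is not a coboundary. The central and stable limit theorems for Gibbs--Markov maps \cite{AD,Go} therefore give (S), with $\alpha=\min(2,1/\gamma)>1$ and the stated $B_n$. Since $p_n(t)=\bP(\vartheta_t\ge n)$, the result follows from Theorem \ref{thm:flow} and Corollary \ref{cor:light}. \qed

\subsection{Proof of Theorem \ref{thm:lorentz}}
Let $\mathcal T$ be the collision map on the torus, $l$ the length of the first flight, and $\Delta_n$ the displacement in the direction $e$ after $n$ collisions. By time reversibility, the law of $\Delta_n$ under $\bP$ is symmetric. We use the following known results.

(a) \emph{Young tower} \cite{Y98,Che,SV}. There are a full shift $\X$ over a countable alphabet, a Gibbs measure $\nu$, an integer-valued function $N=N(x_0)\ge1$ with exponential tails, and a map $\iota$ to the collision space with $\iota\circ T=\mathcal T^N\circ\iota$. The map $(x,j)\mapsto\mathcal T^j\iota x$, for $0\le j<N$, sends the normalised product of $\nu$ with the counting measure to $\bP$. If $x_0=x_0'$, the two trajectories hit the same scatterers during their first $N$ flights, and their $j$-th collision points are at distance at most $C(\theta^j+\theta^{N-j})d(x,x')$ for $0\le j\le N$.

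(b) \emph{Long flights} \cite{SV}. We have $\bP(l>y)=O(y^{-2})$, and $\Delta_n/\sqrt{n\log n}$ converges in law to a non-degenerate centred Gaussian variable. There is $\delta>0$ such that, for every $K$,
\begin{equation}\label{double}
\bP\big(l\ge y\text{ and }l\circ\mathcal T^j\ge y\text{ for some }1\le j\le K\log y\big)=O(y^{-2-\delta}).
\end{equation}
This is the double probability estimate of \cite{SV}, summed over the length of the shorter flight; see also \cite{PT}.

Let $r(x)$ be the duration of the first $N$ flights from $\iota x$, and let $\Sigma_x$ be the displacement in the direction $e$. Let $\kappa_x$ give mass $1/\nu(N)$ to each collision time in $[0,r(x))$. By (a), we are in the setting of Theorem \ref{thm:flow}, and $\nu(f)=0$ by symmetry.

\emph{Integrability.} Choose $K$ so that $\nu(N>K\log y)=O(y^{-3})$. If $r>y$ and $N\le K\log y$, one of the $N$ flights has length at least $y/(K\log y)$. Hence $r\in L^s$ for all $s<2$. If $\beta>y$, the path falls by more than $y$ and then rises by more than $y$. When $N\le K\log y$, this requires two distinct flights of length at least $y/(K\log y)$. By \eqref{double}, $\beta\in L^s$ for some $s>2$. H\"older's inequality shows that $(\beta+N)r$ is integrable.

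\emph{Condition {\rm(N)}.} If no periodic orbit had a positive sum, the sums $S_nf$ would be uniformly bounded above. Then $\Delta_n$ would be at most a constant plus the durations of the two returns containing the initial and the final collision. The laws of these durations do not depend on $n$, which contradicts (b). The same argument applies to $-f$.

\emph{Spitzer's series.} Put $s=1.9$. Since $g$ is integrable and centred, $\cL g\in\mathscr B$ by \eqref{gibbs}, and $H=\sum_{n\ge1}\cL^ng$ is bounded. The process $W_n+H(Z_n)$ is a martingale. The inequalities of Doob and von Bahr--Esseen give the first bound below, and the second is obtained in the same way:
\[
\Big\|\max_{k\le m}|S_kf|\Big\|_{L^s}\le Cm^{1/s},\qquad\|S_mN-m\nu(N)\|_{L^2}\le C\sqrt m .
\]
Let $m=\lfloor n^{0.6}\rfloor$ and $n'=\lfloor n\nu(N)\rfloor$. By these bounds and Markov's inequality, the following hold outside a set of $\nu$-measure $O(n^{-c})$:
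\begin{itemize}
\item $N\le\sqrt n$, and $|S_kN-k\nu(N)|\le n^{0.55}$ for $k=n\pm m$;
\item $|S_mf|\le n^{0.4}$, and $|S_kf-S_{n+m}f|\le n^{0.4}$ for $|k-n|\le m$;
\item $r\circ T^k\le n^{0.4}$ for $k=0$ and for $|k-n|\le m$.
\end{itemize}
By the Cauchy--Schwarz inequality, the exceptional set also has $\bP$-measure $O(n^{-c})$, with a smaller $c$. Outside it, the $n'$-th collision occurs during a return of index $k$ with $|k-n|\le m$, and therefore
\[
|\Delta_{n'}-S_ng\circ T^m|\le Cn^{0.4}.
\]
By \eqref{mix}, the law of $S_ng\circ T^m$ under $\bP$ is within $C\varkappa^m$, in total variation, of that of $S_ng$ under $\nu$. By Lemma \ref{lem:conc}, $\nu(|S_ng|\le Cn^{0.4})=O(n^{-0.1}\log n)$. Consequently
\[
\nu(S_nf\ge0)=\bP(\Delta_{n'}>0)+O(n^{-c}),\qquad\nu(S_nf<0)=\bP(\Delta_{n'}<0)+O(n^{-c}).
\]
Symmetry gives $\nu(S_nf\ge0)=1/2+O(n^{-c})$. By Proposition \ref{prop:spitzer}, applied to $f$ and $-f$, the function $f$ oscillates. By \eqref{qn}, $\sqrt n\,q_n$ has a positive finite limit. Theorem \ref{thm:flow} completes the proof. \qed

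\end{document}
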